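\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cG}{{\cal G}}
\newcommand{\cT}{{\cal T}}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}
\title{Josephson Current of a Disordered Normal Sample Determined Exactly by
Its Phase-Dependent Conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coherent normal sample joining two superconducting contacts and open to
normal reservoirs is considered. Its length, disorder, mode mixing and contact
transparencies are arbitrary. For any connected sample with an $N$-mode cross
section, and for almost every disorder potential, the total Josephson current
is shown to be given by an explicit formula containing only the first $4N$
phase harmonics of the differential conductance of one normal probe. A
single-channel probe is sufficient.\\
For two reservoirs that see all the modes, two relations valid for every
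potential are obtained. The harmonic mean of the quasiparticle transmission
eigenvalues has the line shape known from ballistic samples, and their
geometric mean determines the Josephson current. The linear relation between
conductance and current found earlier for weakly coupled ballistic wires is
recovered as a limit.
\end{abstract}
\maketitle

\section{Introduction}

The conductance of a mesoscopic conductor with two superconducting contacts
oscillates with their phase difference $\phi$. Since the same Andreev states
carry the Josephson current $j_J(\phi)$, one may hope to find this current
from normal transport alone. Zagoskin, Kadigrobov, Shekhter and Jonson
\cite{ZKSJ} showed that this is possible for a long ballistic wire of length
${\cal L}$ with $N$ unmixed modes, ideal NS boundaries, and weak coupling
$\epsilon$ to two reservoirs. At zero temperature they found
\begin{equation}
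G\simeq\frac{2e^2}{h}\,\frac{2N\epsilon^2}{1+\cos\phi+2\epsilon^2}
\simeq\epsilon\left[\frac{2e^2}{h}N-\frac{e{\cal L}}{\hbar\bar v_F}
\frac{dj_J}{d\phi}\right]. \label{old}
\end{equation}

The effect of scattering on these giant oscillations was later studied by
semiclassical and numerical methods \cite{Kad,Allsopp,Blom}. In experiments
the supercurrent has been inferred from tunneling spectra by treating the probe
signal as the density of states of the junction \cite{Bretheau,Nichele}.
However, a probe measures at best the local density of states, while the
current is fixed by the global one; Ref.~\cite{Nikolic} pointed this out and
related the two for fully transparent junctions. Exact expressions for $j_J$
exist for closed \cite{BB,Akhmerov} and open \cite{Beenakker,Shen} junctions.
Their input is a Hamiltonian, or scattering amplitudes at complex energies,
which a conductance measurement does not supply directly. We know of no exact
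expression for $j_J$ in terms of the conductance of a disordered multimode
sample.

Here we derive one for noninteracting electrons in a tight-binding sample of
any shape, in which some cross section between the two superconductors cuts $N$
bonds. The sample is coupled, with any strength, to a normal reservoir L and
possibly to a second one, R.

Our principal result is the following. Let
$G(E,\phi)=\sum_kG_k(E)e^{ik\phi}$ be the zero-temperature differential
conductance of L at bias $eV=E$. Let $\chi(E,z)=\sum_{m=0}^{2N}\chi_mz^m$,
with $\chi_0=1$, be the polynomial of lowest degree that satisfies
\begin{equation}
\sum_{m=0}^{2N}\chi_m\,G_{k-m}(E)=0,\qquad k=2N+1,\dots,4N. \label{YW}
\end{equation}
Then the equilibrium current of the sample at temperature $T$, with the
reservoirs attached, is
\begin{equation}
j_J(\phi)=\frac{4e}{\pi^2\hbar}\frac{d}{d\phi}\int_0^\infty dE\,\Psi(E)\,
\ln\left|\frac{\chi(E,e^{i\phi})}{\chi(E,1)}\right|,\qquad
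\Psi(E)={\rm Re}\,\psi\!\left(\frac12+\frac{iE}{2\pi k_BT}\right).
\label{main}
\end{equation}
Here $\psi$ is the digamma function, and at $T=0$ one replaces $\Psi$ by
$\ln E$. We prove Eq.~(\ref{main}) in each of two cases:
\begin{itemize}
\item[(a)] for any sample, if $\chi$ has the full degree $2N$ at almost every
$E$, a condition that refers only to the data;
\item[(b)] for any connected sample with arbitrary fixed hoppings and contacts,
for all on-site potentials outside a set of Lebesgue measure zero.
\end{itemize}
Thus for on-site disorder with a probability density the formula holds with
probability one, even if L is a single channel attached to a single site. The
only information needed about the sample is an upper bound on $N$.

Two further relations hold with no exceptional potentials when the
quasiparticle transmission matrix $t$ from L to R has its maximal rank $2N$.
The nonzero eigenvalues $\cT_n(E,\phi)$ of $t^\dagger t$ then obey
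\begin{eqnarray}
\sum_{n=1}^{2N}\frac1{\cT_n(E,\phi)}&=&A(E)+B(E)\cos[\phi-\phi_0(E)],
\label{harm}\\
j_J(\phi)&=&-\frac{2e}{\pi^2\hbar}\frac{d}{d\phi}\int_0^\infty dE\,\Psi(E)
\sum_{n=1}^{2N}\ln\frac{\cT_n(E,\phi)}{\cT_n(E,0)}. \label{geom}
\end{eqnarray}
In the second of these the rank condition is needed at almost every $E$. They
are the exact counterparts of the two halves of Eq.~(\ref{old}).

The idea behind Eq.~(\ref{geom}), a dispersion relation between the spectrum
and the logarithm of the transmission, is due to Herbert and Jones and to
Thouless \cite{Thouless}, who used it for normal chains. Equations (\ref{YW})
are the standard ones for a Pad\'e denominator \cite{Pade}. The polynomial
dependence of the spectral determinant on $e^{i\phi}$ was recently used at
imaginary energies by Akhmerov \cite{Akhmerov}. The main new step here is the
proof that a single probe detects every zero of this polynomial.

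\section{Basic equations}

The sample is a finite set of sites $x$ with real potentials $\xi_x$ and
hoppings $h_{xy}=h_{yx}^*$, which may include an orbital magnetic field. The
cross section divides it into parts 1 and 2. Site $x$ is coupled with strength
$\gamma_x\ge0$ to the superconductor of its part, and with strength
$\eta_x\ge0$ to one channel of the reservoir of its part (L for 1, R for 2). We
call a site superconducting if $\gamma_x>0$ and normal otherwise, and assume
that both kinds occur. Reservoir L has $N_L\ge1$ channels. All leads have wide
bands, the gap $\Delta$ is rigid, spin is degenerate, and the bias does not
change the potential.

We choose the gauge in which the $N$ cut bonds carry the factor $e^{i\phi/2}$.
With Pauli matrices $\tau_i$ in the $(e,h)$ space, the inverse Green function
is
\begin{equation}
M(E,\phi)=\cG^{-1}=E-H(\phi)+\frac i2\eta+\gamma\,\frac{E+\Delta\tau_1}{\kappa},
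\qquad \kappa=\sqrt{\Delta^2-E^2}. \label{M}
\end{equation}
Here $H={\rm diag}(h,-h^*)$ and $h_{xx}=\xi_x$. We take ${\rm Re}\,\kappa>0$ for
${\rm Im}\,E>0$, and real energies are approached from above. We write
$D=\det M$. Since $(E\pm\Delta)/\kappa$ lie in the upper half plane together
with $E$, we have
\begin{equation}
(M-M^\dagger)/2i\ge{\rm Im}\,E+\eta/2. \label{pos}
\end{equation}
Electron-hole symmetry reads $\tau_2M(E)^*\tau_2=-M(-E)$ for real $E$, so $|D|$
is even in $E$.

The scattering matrix of the reservoir channels is
$S=1-i\sqrt\eta\,\cG\sqrt\eta$, and Eq.~(\ref{pos}) gives $S^\dagger S\le1$.
With the other electrodes grounded, the differential conductance of L is
\cite{Takane}
\begin{equation}
G=\frac{2e^2}{h}(N_L-R_0+R_a),\qquad
\frac{4e^2}{h}R_a\le G\le\frac{4e^2}{h}N_L. \label{G}
\end{equation}
Here $R_0$ and $R_a$ are the sums of $|S^{ee}|^2$ and $|S^{he}|^2$ over pairs of
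channels of L, and the bounds follow from $R_0+R_a\le N_L$. The Josephson
current is $j_J=(2e/\hbar)\,dF/d\phi$, with the usual Matsubara sum
\cite{BB,Beenakker}
\begin{equation}
F(\phi)-F(0)=-2k_BT\sum_{n\ge0}\ln\left|\frac{D(i\omega_n,\phi)}
{D(i\omega_n,0)}\right|,\qquad\omega_n=(2n+1)\pi k_BT. \label{F}
\end{equation}

We first isolate the phase dependence. Let $U=e^{i\phi\tau_3/2}$ act on the
$2N$-dimensional space of electrons and holes on the cut bonds. Then
\begin{equation}
M=\begin{pmatrix}M_1&-V_1UV_2^\dagger\\-V_2U^\dagger V_1^\dagger&M_2
\end{pmatrix},
\end{equation}
where $M_j$ and $V_j$ do not depend on $\phi$. Define $\cG_j=M_j^{-1}$,
$X_j=V_j^\dagger\cG_jV_j$, and
\begin{equation}
K=U-X_1UX_2. \label{K}
\end{equation}
Block elimination, with $\det U=1$, gives
\begin{eqnarray}
D&=&\det M_1\,\det M_2\,\det K, \label{DK}\\
\cG_{11}&=&\cG_1+\cG_1V_1UX_2K^{-1}V_1^\dagger\cG_1,\qquad
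\cG_{21}=\cG_2V_2K^{-1}V_1^\dagger\cG_1. \label{blocks}
\end{eqnarray}
The $2N\times2N$ matrix $K$ is a linear combination of $e^{i\phi/2}$ and
$e^{-i\phi/2}$. Hence $D$ and the entries of $D\cG_{11}$ are trigonometric
polynomials in $\phi$ of degree at most $N$. By continuity this remains true
when $M_j$ is singular. It follows that
\begin{equation}
G(E,\phi)=\frac{P(E,\phi)}{|D(E,\phi)|^2}, \label{rat}
\end{equation}
where $P$ is a real trigonometric polynomial of degree at most $2N$.

Next we express the current through $|D|$ at real energies. Fix $\phi$ and put
$\Lambda(E)=\ln[D(E,\phi)/D(E,0)]$. By Eq.~(\ref{pos}), $D$ has no zeros for
${\rm Im}\,E>0$, so $\Lambda$ is analytic there. At large $|E|$ we have
$\cG=E^{-1}+O(E^{-2})$, and $H(\phi)-H(0)$ is traceless. We can therefore
choose the branch with $\Lambda=O(E^{-2})$ in the closed upper half plane.
Moreover $D$ is a polynomial in $E$ and $1/\kappa$, and so is an algebraic
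function of $E$. On the real axis $\Lambda$ thus has only finitely many
singularities, all at most logarithmic. Cauchy's theorem now gives, for
$\omega>0$,
\begin{equation}
\int_{-\infty}^\infty\Lambda(E)\,dE=0,\qquad
\Lambda(i\omega)=\frac1\pi\int_{-\infty}^\infty
\left[\frac{\omega}{E^2+\omega^2}-\frac1\omega\right]\Lambda(E)\,dE,
\label{cauchy}
\end{equation}
where the first identity has been used to insert the term $1/\omega$.

We substitute the real part into Eq.~(\ref{F}) and use
\begin{equation}
2\pi k_BT\sum_{n\ge0}\left[\frac{\omega_n}{E^2+\omega_n^2}-\frac1{\omega_n}
\right]=\psi(1/2)-\Psi(E). \label{psi}
\end{equation}
The terms have a common sign and their sum grows only logarithmically with
$|E|$, so summation and integration can be exchanged. The constant $\psi(1/2)$
drops out by Eq.~(\ref{cauchy}). Since ${\rm Re}\,\Lambda$ is even, we obtain
\begin{equation}
F(\phi)-F(0)=\frac{2}{\pi^2}\int_0^\infty dE\,\Psi(E)
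\ln\left|\frac{D(E,\phi)}{D(E,0)}\right|. \label{disp}
\end{equation}
As $T\to0$, the function $\Psi(E)+\ln(2\pi k_BT)$ tends to $\ln E$ and is
bounded by ${\rm const}\,(1+|\ln E|)$. The added constant again drops out,
which justifies the replacement $\Psi\to\ln E$.

It remains to obtain the phase dependence of $|D|$ from transport.

\section{Quasiparticle transmission through the sample}

By Eq.~(\ref{blocks}) the transmission matrix factorizes as
\begin{equation}
t=-iY_2K^{-1}Y_1,\qquad Y_1=V_1^\dagger\cG_1\sqrt\eta,\quad
Y_2=\sqrt\eta\,\cG_2V_2.
\end{equation}
If $t$ has rank $2N$, the phase-independent matrices $C_1=Y_1Y_1^\dagger$ and
$C_2=Y_2^\dagger Y_2$ are invertible. The $\cT_n$ are then the eigenvalues of
$(K^\dagger)^{-1}C_2K^{-1}C_1$, so that
\begin{equation}
\sum_n\frac1{\cT_n}=\Tr\left(C_1^{-1}KC_2^{-1}K^\dagger\right),\qquad
\prod_n\cT_n=\frac{\det C_1\det C_2}{|\det K|^2}.
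\end{equation}
The first expression is real and contains only the harmonics $0,\pm1$. This
proves Eq.~(\ref{harm}). The second, together with Eq.~(\ref{DK}), shows that
$|D|^2\prod_n\cT_n$ is independent of $\phi$. Equation (\ref{disp}) then proves
Eq.~(\ref{geom}).

To compare with Ref.~\cite{ZKSJ}, introduce the quasiparticle conductance
$g=(e^2/h)\sum_n\cT_n$. It coincides with the two-probe conductance of that
work in the approximation made there, where the Andreev transmission and
reflection probabilities are equal. The inequality between the arithmetic and
harmonic means gives
\begin{equation}
g\ge\frac{e^2}{h}\,\frac{4N^2}{A+B\cos(\phi-\phi_0)},
\end{equation}
with equality exactly when all $\cT_n$ coincide. For $N=1$ and $E=0$ they do
coincide, because $\tau_2t^*\tau_2=t$ makes each eigenvalue doubly degenerate.
In that case $1/g$ is exactly sinusoidal, whatever the disorder and the normal
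reflection at the boundaries.

For one mode of the network of Ref.~\cite{ZKSJ} the coefficients can be found
at any coupling. Each of its two nodes joins the central wire, of length $\ell$,
to a reservoir and to a stub closed by an ideal NS boundary. The reflection and
transmission amplitudes between wire and stub are
$r_0=(\sqrt{1-2\epsilon}-1)/2$ and $t_0=1+r_0$, with $\epsilon=-2r_0t_0$. At
$E=0$ the boundaries act as off-diagonal SU(2) matrices ${\bf A}_j$, with
${\bf A}_j^2=-1$ and $\Tr{\bf A}_1{\bf A}_2=-2\cos\phi$. Seen from the wire, a
node with its stub has the reflection matrix
\begin{equation}
{\bf R}_j=r_0+t_0^2{\bf A}_j(1-r_0{\bf A}_j)^{-1}
=\frac{t_0^2{\bf A}_j-2r_0^2}{1+r_0^2},\qquad
{\bf R}_j^\dagger{\bf R}_j=\rho=1-\frac{2\epsilon}{1+r_0^2}.
\end{equation}
The round-trip matrix
$\Theta={\bf R}_1e^{ik_F\ell\tau_3}{\bf R}_2e^{ik_F\ell\tau_3}$ is $\rho$ times
an SU(2) matrix, and
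$\Tr\Theta=(8r_0^4\cos2k_F\ell-2t_0^4\cos\phi)/(1+r_0^2)^2$. Summing the round
trips gives $\cT_{1,2}=(1-\rho)^2/(1+\rho^2-\Tr\Theta)$, that is,
\begin{equation}
g=\frac{2e^2}{h}\,\frac{2\epsilon^2}
{t_0^4(1+\cos\phi)+2\epsilon^2+8r_0^4\sin^2k_F\ell}.
\end{equation}
For $\epsilon\to0$ this is the line shape in Eq.~(\ref{old}).

As a check on Eq.~(\ref{geom}), neglect backscattering at the nodes and take the
long-junction limit. With $\lambda=2{\cal L}/\hbar v_F$,
\begin{equation}
\cT_\pm=\frac{(1-\rho)^2}{|1+\rho e^{i(\lambda E\pm\phi)}|^2}
=\frac{1-\rho}{1+\rho}\Big[1+2\sum_{k\ge1}(-\rho)^k\cos k(\lambda E\pm\phi)\Big].
\end{equation}
In this limit the integral needs a smooth cutoff at large $E$. Equation
(\ref{psi}) then gives
$\int_0^\infty\Psi(E)\cos(k\lambda E)\,dE=-\pi f_k/2k\lambda$, where
$f_k=\pi k\lambda k_BT/\sinh(\pi k\lambda k_BT)$. Hence
\begin{equation}
j_J=\frac{2ev_F}{\pi{\cal L}}\sum_{k\ge1}(-1)^{k+1}\rho^kf_k\frac{\sin k\phi}{k},
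\end{equation}
in agreement with the known results at $\rho=1$ \cite{Ishii} and at $T=0$
\cite{ZKSJ,Beenakker}. The thermal average of $\cos k\lambda E$ is also $f_k$,
and therefore
\begin{equation}
\langle g\rangle=\frac{1-\rho}{1+\rho}\left[\frac{2e^2}{h}
-\frac{e{\cal L}}{\hbar v_F}\frac{dj_J}{d\phi}\right].
\end{equation}
This reduces to Eq.~(\ref{old}) for small $\epsilon$. The relation is linear
here because $E$ and $\phi$ enter only through $\lambda E\pm\phi$, a property
that backscattering destroys.

\section{Josephson current from the normal conductance}

We now turn to the electrical conductance of a single reservoir and prove
Eq.~(\ref{main}). Fix a real $E>0$, $E\ne\Delta$, and regard $D$ and $P$ as
Laurent polynomials in $z=e^{i\phi}$. Let $f^\#$ denote the polynomial obtained
from $f$ by conjugating its coefficients and replacing $z$ by $1/z$. Then
$G=P/DD^\#$ is a rational function of $z$. By Eq.~(\ref{G}) it has no poles on
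the unit circle. Since it is real there, its poles are symmetric under
$z\to1/z^*$. Let $\zeta_j$ be its finite poles outside the circle, counted with
multiplicity, and define
\begin{equation}
\chi(z)=\prod_j(1-z/\zeta_j). \label{chi}
\end{equation}
If $D$ has $m_0$ zeros in ${\mathbb C}\setminus\{0\}$, then
$\deg\chi\le m_0\le2N$.

This polynomial is the one specified in the Introduction. Indeed,
$G=O(z^{2N-m_0})$ at infinity, so $G\chi\chi^\#$ is a Laurent polynomial of
degree at most $2N$. On the unit circle $1/\chi^\#$ is a power series in $1/z$.
Hence $\chi G$ has no harmonics above $2N$, and $\chi$ satisfies
Eqs.~(\ref{YW}). It also follows that $G_+=\sum_{k\ge0}G_kz^k$ equals $p/\chi$,
where $p$ is a polynomial of degree at most $2N$. This fraction is in lowest
terms, because $G-G_+$ is regular outside the circle. Any other solution
$\tilde\chi$ of Eqs.~(\ref{YW}) obeys $\tilde\chi G_+=\tilde p+O(z^{4N+1})$ with
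$\deg\tilde p\le2N$. The polynomial $\tilde\chi p-\chi\tilde p$ then has degree
at most $4N$ and a zero of order $4N+1$, so it vanishes. Thus $\chi$ divides
$\tilde\chi$, and $\chi$ is the unique normalized solution of lowest degree.

Suppose that $P$ and $DD^\#$ have no common zero in
${\mathbb C}\setminus\{0\}$. Each zero $z_j$ of $D$ then contributes exactly one
of the points $z_j$, $1/z_j^*$ to the product (\ref{chi}). Since
$|e^{i\phi}-z_j|=|z_j|\,|e^{i\phi}-1/z_j^*|$, we get
\begin{equation}
\left|\frac{D(E,\phi)}{D(E,0)}\right|
=\left|\frac{\chi(E,e^{i\phi})}{\chi(E,1)}\right|. \label{Dchi}
\end{equation}
If this holds at almost every $E$, Eq.~(\ref{disp}) gives Eq.~(\ref{main}). When
$\deg\chi=2N$, all $4N$ possible poles are present and nothing can have
cancelled. This proves case (a).

For case (b) we must exclude cancellations for almost every potential. We treat
the $\xi_x$ as variables and work in the ring ${\cal R}$ of complex polynomials
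in the $\xi_x$, $z$ and $1/z$. Factorization in ${\cal R}$ is unique up to the
units ${\rm const}\times z^k$. Both $D$ and $P$ belong to ${\cal R}$. The
on-site blocks of $M$ are
\begin{equation}
M_{xx}=a_x-\xi_x\tau_3+b_x\tau_1,\qquad
a_x=E+\frac i2\eta_x+\frac{\gamma_xE}{\kappa},\quad
b_x=\frac{\gamma_x\Delta}{\kappa}.
\end{equation}
Put $s_x=a_x^2-b_x^2$. We discard the finitely many energies at which some
$s_x$ vanishes. The argument has three steps.

\emph{The determinant $D$ is irreducible.} It has degree two in each $\xi_x$,
and the coefficient of $\prod_x\xi_x^2$ is $\pm1$. Taking the coefficient of
$\xi_x^2$ gives, up to sign, the determinant of the sample with site $x$
deleted. Suppose that $D=ff'$, and let $d_x$ be the degree of $f$ in $\xi_x$, so
that $f'$ has degree $2-d_x$. Comparison of the top coefficients shows that the
coefficient of $\prod_x\xi_x^{d_x}$ in $f$ is a unit, and likewise for $f'$. We
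may therefore delete sites by taking leading coefficients in both factors, and
set $z=1$, without changing the degrees in the remaining variables.

Keep only two sites $p,q$ joined by a hopping $ve^{i\theta}$, $v>0$. Their
determinant is
\begin{equation}
D_{pq}=(\xi_p^2-s_p)(\xi_q^2-s_q)-2v^2\xi_p\xi_q
+v^4-2v^2(a_pa_q-b_pb_q\cos2\theta). \label{dimer}
\end{equation}
If $d_p=0$ and $d_q>0$, then $D_{pq}$ vanishes identically in $\xi_p$ at some
value of $\xi_q$. The coefficients of $\xi_p^2$ and $\xi_p$ require
$\xi_q^2=s_q$ and $\xi_q=0$, contrary to $s_q\ne0$. As the sample is connected,
a factor that omits one of the $\xi_x$ omits all of them, and is a unit. In a
nontrivial factorization both factors must therefore be linear in every
$\xi_x$.

Now choose a bond with $p$ normal and $q$ superconducting, so that $b_p=0$ and
$b_q\neq0$. Such a bond exists by connectivity. The discriminant of $D_{pq}$
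with respect to $\xi_p$ must be the square of a polynomial in $\xi_q$. From
Eq.~(\ref{dimer}), a quarter of it equals
\begin{equation}
Q^2-v^4b_q^2,\qquad Q=a_p(\xi_q^2-s_q)+v^2a_q.
\end{equation}
If this were $Q'^2$, then $(Q-Q')(Q+Q')$ would be a nonzero constant, and $Q$
would be constant. This is impossible, since $a_p=E+i\eta_p/2\ne0$. Hence $D$
is irreducible, and so is $D^\#$.

\emph{The factors $D$ and $D^\#$ are distinct.} They have the same top
coefficient, so if they differed by a unit they would be equal. Delete all sites
except one site $p$ coupled to L. This leaves $s_p-\xi_p^2$. Here $b_p^2$ is
real, while $a_p$ has positive real and imaginary parts both below and above the
gap. Hence $s_p$ is not real and $D\ne D^\#$.

\emph{Neither factor divides $P$.} Since $P=P^\#$, if one of them did then both
would, and $G$ would belong to ${\cal R}$. By Eq.~(\ref{G}), $G$ is bounded for
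real $\xi_x$ and $\phi$, so it would not depend on the $\xi_x$. It would then
vanish identically, because $S\to1$ when all $\xi_x\to\infty$.

To see that it does not, take a shortest path from a site $p$ coupled to L to
the set of superconducting sites. Remove all other sites by sending their
$\xi_x$ to infinity. On the path, electrons and holes are coupled only at the
last site. Thus $M$ is a tridiagonal matrix running from $(p,e)$ to $(p,h)$,
with nonzero entries next to the diagonal. The corner element $\cG^{he}_{pp}$ of
its inverse is, up to sign, their product divided by the determinant. Hence
$R_a>0$, and $G>0$ by Eq.~(\ref{G}).

We conclude that $P$ and $DD^\#$ are coprime in ${\cal R}$. By Gauss's lemma
they remain coprime over the field of rational functions of the $\xi_x$.
Clearing denominators in B\'ezout's identity gives
\begin{equation}
u_1P+u_2DD^\#=W(\xi),\qquad u_1,u_2\in{\cal R},
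\end{equation}
where $W$ is a nonzero polynomial in the $\xi_x$ alone. A common zero in
${\mathbb C}\setminus\{0\}$ can occur only where $W(\xi)=0$, which is a set of
real potentials of measure zero. This holds at all but finitely many energies.
The set of pairs $(E,\xi)$ with a common zero is measurable, being a countable
union of projections of compact sets. By Fubini's theorem, for almost every
potential Eq.~(\ref{Dchi}) holds at almost every energy. This proves case (b).

The exceptional potentials cannot be dispensed with. In a mirror-symmetric
sample probed on its axis, the odd states can carry a supercurrent but do not
couple to the probe. Such samples are not covered by case (b), and their hidden
poles lower the degree of $\chi$ below the value required in case (a).

For a single-mode junction the procedure is especially simple. Whenever
$G_2^2\ne G_1G_3$, Eqs.~(\ref{YW}) give
\begin{equation}
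\chi(E,z)=1+\frac{G_1G_4-G_2G_3}{G_2^2-G_1G_3}\,z
+\frac{G_3^2-G_2G_4}{G_2^2-G_1G_3}\,z^2 .
\end{equation}
Four harmonics of the conductance, recorded as functions of bias, then yield the
whole current-phase relation. The Andreev levels need not be resolved, and the
probe transparency need not be small or known. An unknown bias-dependent gain or
a phase-independent background in $G$ has no effect on $\chi$. For any $N$ the
data must also satisfy the sum rule
\begin{equation}
\int_0^\infty dE\,\ln\left|\frac{\chi(E,e^{i\phi})}{\chi(E,1)}\right|=0
\qquad\mbox{for every }\phi,
\end{equation}
which follows from Eqs.~(\ref{cauchy}) and (\ref{Dchi}) and can serve as a test
of the model.

The practical limits should be kept in mind. The formula uses all biases,
including those above the gap, although its logarithm decays at least as
$E^{-2}$. Data taken at a finite temperature must first be corrected for thermal
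broadening. Equations (\ref{YW}) become ill conditioned when poles are close
together or have small residues, as is to be expected at large $N$. We have
proved exactness for exact data and have not analyzed the sensitivity to noise.
Interactions and inelastic scattering inside the sample are outside the model.

In conclusion, the link between normal conductance and Josephson current found
in Ref.~\cite{ZKSJ} does not require ballistic motion, independent modes, ideal
boundaries or weak coupling. Its general form is nonlinear: the poles of the
conductance in the complex phase plane fix the spectral determinant, and a
dispersion relation turns the determinant into the current. For almost every
connected sample one normal channel is enough to determine the total
supercurrent.

\end{document}
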